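# Stars with a Paul term in Horndeski gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fab Four gravity is the sector of Horndeski's theory that can screen a large vacuum energy. Earlier attempts to build stars with its "Paul" term, a coupling to the double dual of the Riemann tensor, were unsuccessful, and it was suggested that no such stars exist. We settle the question for all shift-symmetric Fab Four theories, with or without a canonical kinetic term. We give necessary and sufficient conditions on the couplings for static, spherical, asymptotically flat stars with scalar hair to exist. Paul stars do exist, can be strongly relativistic, and have a regular small-coupling limit. We also obtain a sharp redshift bound and an exact black hole with a Paul term. Finally, we prove that hairy stars obeying the usual ghost and gradient conditions exist if and only if the kinetic term is positive and the Gauss–Bonnet coupling is nonzero.

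## I. Introduction

The observed acceleration of the Universe requires a vacuum energy far below the expectations of particle physics. One response is to let a scalar field absorb the vacuum energy dynamically. Within Horndeski's theory [1], this requirement selects four interactions known as the Fab Four [2]. A viable theory must also accommodate stars, and here we determine which combinations of the four do so.

### A. Fab Four theory

The shift-symmetric Fab Four action, supplemented by a kinetic term, is

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[R+\frac\gamma8\phi R_{\rm GB}+\eta G^{\mu\nu}\phi_\mu\phi_\nu-\frac\alpha3P^{\mu\nu\rho\kappa}\phi_\mu\phi_\rho\phi_{\nu\kappa}+2\beta X\Big]+S_{\rm M}. \tag{1}
$$

Indices on $\phi$ denote covariant derivatives, $X=-\phi_\mu\phi^\mu/2$, and $R_{\rm GB}$ is the Gauss–Bonnet invariant. The double dual is normalized by $P^{\mu\nu}{}_{\rho\nu}=G^\mu{}_\rho$. The first four terms are George, Ringo, John and Paul, and matter is minimally coupled. In Horndeski notation,

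$$G_2=2\beta X,\qquad G_3=0,\qquad G_4=1+\eta X,\qquad G_5=\alpha X-\tfrac\gamma2\ln|X|.$$

We assume that $\alpha,\beta,\gamma,\eta$ do not all vanish.

### B. Stars and black holes in Fab Four theory

Babichev and Charmousis [3] found John black holes by letting the scalar grow linearly in time. Cisterna *et al.* [4] constructed the corresponding stars. Stars with Ringo and a kinetic term were computed in [5]. Minamitsuji and Tsujikawa [6] found stable examples numerically, also with a John term.

Maselli, Silva, Minamitsuji and Berti [7] surveyed the whole shift-symmetric class. In every model with a Paul term that they tried, the expansion about the stellar center diverged as $\alpha\to0$. They suggested that this term admits no well-behaved stars or black holes, in line with Appleby's negative result on self-tuned black holes [8].

Lehébel, Babichev and Charmousis [9] later proved a no-hair theorem for stars, which covers a static scalar with $\beta\ne0$ and $\gamma=0$. Kase and Tsujikawa [10] showed that John stars with a static scalar are unstable. Pathologies of the time-dependent John exterior were found in [11]. Hairy stars have also been built in other higher-order theories [12]. To our knowledge, the existence problem for Paul has remained open.

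### C. Results and plan of the paper

Stars, hair and admissible equations of state (EOSs) are defined in Sec. II. Our results involve three cases:

| Case | Couplings | Relativistic seeds | Small parameters in (B) |
|---|---|---|---|
| I | $\beta=\eta=0$, $\alpha\gamma>0$ | general-relativistic (GR) stars with $2m(r)/r<2/3$ | $\alpha$, at fixed $\gamma/\alpha$ |
| II | $\beta=0$, $\eta\neq0$ | the John stars of Sec. III C | $\alpha,\gamma$ |
| III | $\beta\ne0$, $\gamma\ne0$ | GR stars with $8\pi\eta p_c/\beta<1$ | $\gamma$, for any $\alpha$ |

**Theorem.** *Fix an admissible EOS.*

*(A) Hairy stars exist if and only if the couplings belong to case I, II or III. They then exist for every sufficiently small central pressure $p_c$, however large the couplings are.*

*(B) Every seed in the table deforms into a hairy star when the listed parameters are small. The deviation from the seed is at most of first order in these parameters, including at the center.*

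*(C) Hairy stars obeying the ghost and gradient conditions (29) everywhere exist if and only if $\beta>0$ and $\gamma\neq0$.*

Section II derives the structure equations. Section III proves (A) and (B), and presents the redshift bound and the exact solutions. Section IV proves (C), and Sec. V concludes. Two appendices contain the reduction of the action and the continuation argument. We set $G=c=1$.

## II. Stellar structure in Fab Four theory

### A. Field equations

Following [3], we take

$$ds^2=-A\,dt^2+\frac{dr^2}{B}+r^2d\Sigma^2,\qquad \phi=qt+\psi(r), \tag{2}$$

where $d\Sigma^2$ is the unit sphere and $q$ may vanish. We define

$$N=\sqrt A,\quad b=\sqrt B,\quad w=\frac qN,\quad v=b\psi',\quad \Gamma=\gamma-\alpha w^2,\quad \sigma=\Gamma+\alpha v^2,$$

so that $X=(w^2-v^2)/2$. The following variables stay finite at a regular center:

$$k=\frac{1-B}{r^2},\qquad f=\frac{BN'}{rN},\qquad \chi=\frac vr,\qquad G_r\equiv G^r{}_r=2f-k .$$

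We describe the fluid by its logarithmic enthalpy $h$, with $dp/dh=\epsilon+p$ and $\epsilon=p=0$ for $h\le0$. Hydrostatic equilibrium says that $Ne^h$ is constant, or

$$h'=-rf/B,\qquad w=w_c\,e^{h-h_c}, \tag{3}$$

where $c$ labels central values.

An EOS is *admissible* if $\epsilon(h)$ is locally Lipschitz, positive for $h>0$, and polytropic at low density. The last condition means $\epsilon=\epsilon_0h^n(1+o(1))$ and $d\epsilon/dh=O(h^{n-1})$ as $h\to0^+$, with $\epsilon_0>0$ and $1\le n<5$.

A *star* is a solution on $0\le r<\infty$ with the following properties:

- $A,B>0$ and $k,f,\chi\in C^1[0,\infty)$.
- Matter fills a ball $r<r_s$.
- $A$ and $B$ both equal $1-2M/r+o(1/r)$ with $M>0$. The expansion may be differentiated twice for $A$ and once for $B$.

A star is *hairy* if $\phi$ is not constant in $r>r_s$.

Let a dot denote $b\,d/dr$, the derivative with respect to proper distance. As shown in Appendix A, the action reduces to the Lagrangian

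$$
\begin{aligned}
L&=\dot N\,\Pi+N\big[(2+\eta w^2)(1+B)-\eta v^2(1-B)+2\beta r^2X+16\pi r^2p\big],\\
\Pi&=4rb(1-\eta X)+v\big[\Gamma(1-B)-\alpha(B-\tfrac13)v^2\big],
\end{aligned}\tag{4}
$$

with $b=\dot r$, $v=\dot\psi$ and $d(Np)/dN=-\epsilon$.

The scalar equation makes $\partial L/\partial v$ constant. This quantity is $O(r^3)$ at a regular center, so it vanishes:

$$2\chi(\eta G_r-\beta)+\frac fb\big[\Gamma k-\alpha(3B-1)\chi^2\big]=0. \tag{5}$$

The $(rr)$ equation is the vanishing of the Hamiltonian of $L$. Using (5), it reads

$$(2+\eta v^2)G_r+2\eta\chi^2-\eta w^2(2f+k)-2\beta X-2bf\sigma\chi=16\pi p. \tag{6}$$

In the variation with respect to $N$, the terms obtained by differentiating $w$ inside $\Pi$ cancel. What remains is

$$b\,(\Pi_r+\Pi_bb'+\Pi_vv')=(2-\eta w^2)(1+B)-\eta v^2(1-B)-\beta r^2(w^2+v^2)-16\pi r^2\epsilon, \tag{7}$$

where

$$\Pi_r=4b(1-\eta X),\qquad \Pi_v=4\eta rbv+\Gamma(1-B)-\alpha(3B-1)v^2,$$

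$$\Pi_b=4r\mathcal H,\qquad \mathcal H=1-\eta X-\tfrac12\sigma b\chi .$$

The $(tr)$ equation is proportional to (5) [13], and the angular equation follows from the Bianchi identity. Equations (3) and (5)–(7) are therefore complete.

It is useful to put (7) in the form of a mass equation. Writing $\Pi=2r(2-\eta w^2)-r^3\mathcal M$ gives

$$\mathcal M=\frac{2(2-\eta w^2)k}{1+b}-2\eta b\chi^2-\chi\big[\Gamma k-\alpha(B-\tfrac13)\chi^2\big], \tag{8}$$

$$b\,(r^3\mathcal M)'=r^2\big[16\pi\epsilon+\beta(w^2+v^2)\big]+r^4k\,\mathcal U, \tag{9}$$

with

$$\mathcal U=\eta\chi^2-\frac{(2-\eta w^2)k}{(1+b)^2}+\frac{4\eta w^2f}{b(1+b)}-\frac{2\alpha w^2f\chi}{b}.$$

We thus have two differential equations, (3) and (9), for $(h,\mathcal M)$. The three algebraic equations (5), (6) and (8) determine $\mathbf y=(k,f,\chi)$.

Call a solution of finite radius a *seed* if $f>0$ and the Jacobian of the algebraic equations with respect to $\mathbf y$ is invertible for $0\le r\le\infty$. At infinity, the natural powers of $r$ are first removed. Appendix B makes this precise and proves that **a seed deforms into a star under every sufficiently small change of the parameters**.

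### B. Behavior outside the star

At large $r$ every star has

$$k\simeq2f\simeq 2M/r^3,\qquad rk'/k\to-3,\qquad rf'/f\to-3, \tag{10}$$

where $\simeq$ means that the ratio tends to one. Its Einstein tensor is $o(r^{-3})$. Subtracting $2Br^2\chi/(3B-1)$ times (5) from (6) removes the term cubic in $\chi$ and leaves

$$\beta\big[(3+o(1))v^2-w^2\big]+\eta\big[(2+o(1))\chi^2-2q^2k\big]=o(r^{-3})+O(r^{-3}|\chi|). \tag{11}$$

We also need to know that hair cannot end at a finite radius in vacuum.

**Lemma 1.** *If $\gamma=q=0$ and $\chi=0$ at large $r$, then $\chi=0$ for all $r>r_s$.*

*Proof.* Suppose that $[r_0,\infty)$ is the maximal interval on which $\chi=0$, with $r_0>r_s$. The metric is Schwarzschild there. Hence $G_r=0$, $f>0$ and $B'>0$ at $r_0$, and $\chi=o(r-r_0)$. At nearby points where $\chi\ne0$, Eq. (5) gives

$$2\beta-2\eta G_r+\alpha f(3B-1)\chi/b=0 .$$

This is impossible if $\beta\ne0$. If $\beta=0$, Eq. (6) gives $G_r=-\eta\chi^2+O(\chi^3)$, so

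$$\alpha f(3B-1)/b+2\eta^2\chi+O(\chi^2)=0 .$$

For $\alpha\ne0$ the first term has at most a simple zero at $r_0$, so the others cannot cancel it. For $\alpha=0$ we have $\eta\ne0$, and the second term dominates. Both cases are contradictory. ∎

### C. Slow rotation

For rigid rotation with angular velocity $\Omega$ we replace $d\varphi$ by $d\varphi-\omega(r)dt$ [14]. A constant $\omega$ is a coordinate change, so the quadratic gravitational action depends only on $\omega'$. It is proportional to $r^4\sqrt{B/A}\,\mathcal H\,\omega'^2$, by Eqs. (14), (15) and (39) of [15]. The fluid source is the same as in GR. With $\tilde\omega=\Omega-\omega$ we obtain

$$\Big(r^4\sqrt{B/A}\;\mathcal H\,\tilde\omega'\Big)'=\frac{16\pi r^4(\epsilon+p)}{\sqrt{AB}}\,\tilde\omega. \tag{12}$$

All seeds used below have $\mathcal H>0$ on $[0,\infty]$, and so do their deformations. The regular solution with $\tilde\omega_c>0$ then increases to a finite limit $\Omega$, with $\omega\simeq2J/r^3$. Each of our stars therefore has a slowly rotating extension with a finite, positive moment of inertia $J/\Omega$.

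## III. Stars with a Paul term

We treat the possible combinations in order of complexity.

### A. Paul (Obstructions)

Let $\beta=\eta=0$. At large $r$ we have $f>0$, $k>0$ and $B>1/3$, and (5) becomes

$$\gamma k=\alpha\big[w^2k+(3B-1)\chi^2\big].$$

The bracket is nonnegative. There is therefore no star if $\alpha\gamma<0$, or if $\alpha=0\neq\gamma$. If $\gamma=0\ne\alpha$, then $q=0$ and $\chi=0$ at large $r$, so Lemma 1 excludes hair. Thus **hair requires $\alpha\gamma>0$ when $\beta=\eta=0$**.

### B. Paul and Ringo (Case I)

Let $\beta=\eta=0$ and $\lambda=\gamma/\alpha>0$. Where $f\neq0$, Eq. (5) is equivalent to

$$(\lambda-w^2)k=(3B-1)\chi^2. \tag{13}$$

We use (13) in place of (5) and vary $\alpha$ at fixed $\lambda$.

At $\alpha=0$ the remaining equations are those of GR. Take any GR star with $B>1/3$ and any $w_c^2<\lambda$. Since $k>0$ and $w^2$ does not increase, (13) gives a real, nowhere vanishing $\chi$ of either sign. The Jacobian is triangular, with diagonal entries $2/b$ from (8), $4$ from (6), and $2(3B-1)\chi$ from (13). The solution is therefore a seed, which proves (B) in case I.

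The central equations explain the divergence found in [7]. Equation (9) gives $\mathcal M_c=16\pi\epsilon_c/3$, and (8) and (13) then yield

$$\frac{3\chi_c^2}{\lambda-w_c^2}-\alpha\chi_c^3=4\pi\epsilon_c. \tag{14}$$

Without Ringo ($\lambda=0$), any real root has $|\chi_c|>3/(|\alpha|w_c^2)$. It follows that $|k_c|>18/(\alpha^2w_c^6)$, which is the singular behavior seen there. For $\lambda>w_c^2$, two further roots remain finite as $\alpha\to0$.

We can go further at arbitrary coupling. Consider any case I star with attractive gravity, meaning $N'>0$ for $r>0$. Suppose that $B$ first reaches $1/3$ at $r_1$. Equation (13) gives $w^2(r_1)=\lambda$, and hence $w^2>\lambda$ for $r<r_1$. Just inside $r_1$, the left side of (13) is then negative and the right side is nonnegative. This contradiction shows that $B>1/3$ everywhere.

Equation (13) also says that $\Pi_v=0$ and $\sigma=2B\Gamma/(3B-1)$. Equations (6) and (7) reduce to

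$$r\mathcal H\,B\frac{A'}A=1-B+8\pi r^2p,\qquad r\mathcal H\,B'=1-B-8\pi r^2\epsilon. \tag{15}$$

Integrating inward from infinity gives $A=B<1$ throughout the exterior. The second equation becomes $d[r(1-B)]/dB=r(\mathcal H-1)=-\sigma bv/2$, whose right side depends only on $B$. The general exterior solution is therefore

$$r(1-B)=2M\pm\alpha\int_B^1\sqrt{1-\zeta}\,\Big(\frac{\lambda\zeta-q^2}{3\zeta-1}\Big)^{3/2}d\zeta, \tag{16}$$

where the sign is that of $v$. It departs from Schwarzschild at order $r^{-3/2}$.

Since $A(r_s)=B(r_s)>1/3$, the surface redshift obeys

$$z_s<\sqrt3-1 \tag{17}$$

for every EOS and every coupling strength. For comparison, Buchdahl's bound in GR is $z_s<2$.

The constant in (17) is optimal for each fixed $(\alpha,\gamma)$. To see this, take a uniform-density GR star with $2M/r_s$ slightly below $2/3$, and replace its EOS by the admissible one $\epsilon=\epsilon_*\min(h/h_*,1)$. This changes only a surface layer. Its thickness and mass are $O(h_*)$, because $-h'\ge m/r^2$. The resulting star is a seed for small $h_*$, so it persists for small $\alpha$ with almost the same redshift. Finally, the equations are invariant under

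$$r\to\Lambda r,\qquad(\alpha,\gamma)\to\Lambda(\alpha,\gamma),\qquad(\epsilon,p)\to(\epsilon,p)/\Lambda^2$$

at fixed $v$ and $w$. This restores any prescribed couplings without changing $z_s$.

### C. Paul and John (Case II)

Let $\beta=0\ne\eta$. At $\alpha=\gamma=0$, the branch with $\chi\neq0$ satisfies

$$2f=k,\qquad \chi^2=w^2k+\frac{8\pi p}\eta,\qquad \Delta\,(r^3k)'=8\pi r^2\big[(1+B)\epsilon+(1+5B)p\big], \tag{18}$$

where $\Delta=2+8\pi r^2p-3\eta Bw^2$. These are the John equations of [4,7], with our $\eta$ equal to $8\pi$ times that of [7].

Take any John star with $q\ne0$, $3\eta w_c^2<2$, attractive gravity and nowhere vanishing $\chi$. The last condition is automatic for $\eta>0$. Such a star has $B\le1$ and $w^2\le w_c^2$, so

$$\Delta\ge\min(2,\,2-3\eta w_c^2)>0 .$$

The same inequalities give $2\mathcal H=2+8\pi r^2p-\eta Bw^2>0$, and (18) gives $f_c>0$.

Now let $\delta\mathbf y$ be a null vector of the Jacobian. Equation (5) gives $2\delta f=\delta k$, and (6) gives $2\chi\,\delta\chi=w^2\delta k$. Equation (8) then gives

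$$0=\Big[\frac{2-\eta w^2+\eta v^2}{b}-2\eta bw^2\Big]\delta k=\frac{\Delta}{b}\,\delta k. \tag{19}$$

Hence $\delta\mathbf y=0$. The calculation also holds at infinity, where $r^3\chi^2\to2Mq^2\neq0$.

Every such John star is thus a seed. **It survives the addition of small Paul and Ringo terms of either sign.** This proves (B) in case II. It includes $\gamma=0$, for which the limit $\alpha\to0$ returns the original star.

### D. Paul and a kinetic term (Case III)

Let $\beta\ne0$. Equation (11) shows that $v$ is bounded and $3v^2\to q^2$. Multiplying (5) by $r$ then gives $v\to0$, so every star has $q=0$. Equation (5) becomes

$$\chi\big[2\beta-2\eta G_r+\alpha f(3B-1)\chi/b\big]=\gamma fk/b. \tag{20}$$

The bracket tends to $2\beta$ at infinity. If $\gamma=0$, then $\chi$ vanishes at large $r$ and Lemma 1 excludes hair, in agreement with [9]. Together with Sec. III A, this proves the "only if" part of (A).

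Conversely, a GR star with $\chi=0$ solves the equations at $\gamma=0$ for any $\alpha$ and $\eta$. Its Jacobian is triangular, with diagonal entries $2(8\pi\eta p-\beta)$, $2/b$ and $4$. It is a seed whenever $8\pi\eta p_c/\beta<1$. By (20), its deformations with $\gamma\neq0$ are hairy. This completes the proof of (B).

### E. Couplings of arbitrary size (Low-density stars)

Fix the couplings and the EOS, and rescale

$$r=\sqrt{h_c/\epsilon_c}\;\bar r,\qquad h=h_c\bar h,\qquad (k,f,\mathcal M,\epsilon,p)=\epsilon_c\,(\bar k,\bar f,\bar{\mathcal M},\bar\epsilon,\bar p).$$

Set $\chi=\sqrt{\epsilon_c}\,\bar\chi$ in cases I and II, and $\chi=\epsilon_c^2\bar\chi$ in case III. Then $B=1-h_c\bar r^2\bar k$ and $w=w_ce^{h_c(\bar h-1)}$.

After overall powers of $\epsilon_c$ are removed, the equations extend continuously to $h_c=0$. In that limit $\bar p\to0$ and $\bar\epsilon\to\max(\bar h,0)^n$, with a uniform Lipschitz bound. The algebraic equations become $2\bar f=\bar k$, $\bar{\mathcal M}=\Delta_0\bar k$, and the relation in the last column below.

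| Case | Choice of $w_c$ | $\Delta_0$ | Scalar field |
|---|---|---|---|
| I | $w_c^2<\lambda$ | $2$ | $2\bar\chi^2=(\lambda-w_c^2)\bar k$ |
| II | $w_c\ne0$, $3\eta w_c^2<2$ | $2-3\eta w_c^2$ | $\bar\chi^2=w_c^2\bar k$ |
| III | $w_c=0$ | $2$ | $2\beta\bar\chi=\gamma\bar f\bar k$ |

Equations (3) and (9) combine into the Lane–Emden equation

$$\frac1{\bar r^2}\frac d{d\bar r}\Big(\bar r^2\frac{d\bar h}{d\bar r}\Big)=-\frac{8\pi}{\Delta_0}\max(\bar h,0)^n,\qquad \bar h(0)=1. \tag{21}$$

Its solution has finite radius for $n<5$ [16], and $\bar k>0$ everywhere. The Jacobians are those of Secs. III B–D with $b=1$ and $p=0$, so they are invertible.

The limiting solution is therefore a seed, with $h_c$ as the parameter. Hairy stars exist for all small $h_c>0$, which completes the proof of (A).

### F. All four (An exact black hole)

Let $\beta=0\ne\alpha$. As in [3,17], we look for vacuum solutions with constant $X$:

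$$A=B=1-u(r)^2,\qquad v=qu/b,\qquad X=q^2/2 .$$

Define

$$Y_1=2\eta q\,(ru^2)'+(\gamma-3\alpha q^2)u^2u',\qquad Y_2=(2-\eta q^2)(ru^2)'-2q(\gamma-\alpha q^2)u^2u' .$$

The left sides of (5) and (6) equal $-uY_1/(br^3)$ and $-Y_2/r^2$. The left side of (7) minus its right side equals $qY_1/B-Y_2$.

Suppose that $q\ne0$ solves

$$\gamma(2+3\eta q^2)=\alpha q^2(6+\eta q^2). \tag{22}$$

Then both $Y_1$ and $Y_2$ are multiples of $(ru^2-\ell u^3)'$, where

$$\ell=\frac{4\alpha q^3}{3(2+3\eta q^2)} .$$

With $d\tau=dt+u\,dr/B$, we obtain the exact solution

$$ds^2=-d\tau^2+(dr+u\,d\tau)^2+r^2d\Sigma^2,\qquad \phi=q\tau,\qquad ru^2-\ell u^3=2M. \tag{23}$$

Equation (22) has a root $q^2>0$ whenever $\alpha\gamma>0$ or $\eta<0$. This follows by comparing its two sides at $q^2=0$, at large $q^2$, and, for $\eta<0$, at $q^2=-2/(3\eta)$.

If $-2M<\ell<4M$, the function $r=2M/u^2+\ell u$ is positive and strictly decreasing on $0<u\le1$. The solution is then an asymptotically flat black hole with horizon at $r=2M+\ell$. Both the metric and the scalar are analytic across the future horizon. For $\eta=0$ it is the member $q^2=\lambda/3$ of the family (16).

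For $\eta q^2\ne2$ the slow rotation is also explicit. One has $\mathcal H=(1-\eta q^2/2)\,[1-3\ell u/(2r)]$. Differentiating $(u/r)^2-\ell(u/r)^3=2M/r^3$ shows that $r^4\mathcal H\,(u^2/r^2)'$ is constant. Hence (12) gives

$$\omega=\frac{J\,u^2}{Mr^2}, \tag{24}$$

which differs from the GR result $2J/r^3$.

## IV. Stability

### A. Short-wavelength perturbations

Let square brackets denote full contraction with the generalized Kronecker delta. Write $\Phi$ for $\phi^\mu{}_\nu$ and $\mathsf R$ for $\frac12R^{\mu\nu}{}_{\rho\kappa}$, so that $[\mathsf R]=R$ and $[\mathsf R\mathsf R]=R_{\rm GB}$. The double dual is divergence free and obeys $P^{\mu\nu\rho\kappa}R_{\mu\nu\tau\kappa}=-\frac14\delta^\rho_\tau R_{\rm GB}$. With these identities the scalar equation is

$$2\beta[\Phi]+\eta[\mathsf R\Phi]-\frac\alpha2[\mathsf R\Phi\Phi]+\frac\sigma8[\mathsf R\mathsf R]=0,\qquad\sigma=\gamma-2\alpha X. \tag{25}$$

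For a wave covector $\xi$, set $\Xi=\xi^\mu\xi_\nu$. The highest derivatives of the perturbations enter through $\delta\Phi=\Xi\,\delta\phi$ and $\delta\mathsf R=-\Xi\,\delta g$.

Reall [18] showed that the principal symbol is symmetric, and that its metric block is determined by a symmetric tensor $C$. The symbol is thus the quadratic form

$$\mathcal B=-\tfrac12[\Xi\,\delta g\,\delta g\,C]-2\,\delta\phi\,[\Xi\,\delta g\,W]+Z\,\delta\phi^2, \tag{26}$$

with

$$
\begin{aligned}
Z&=2\beta[\Xi]+\eta[\mathsf R\Xi]-\alpha[\mathsf R\Phi\Xi],\\
W&=\eta\Phi g-\tfrac\alpha2\Phi\Phi+\tfrac\sigma4\mathsf R,\\
C_{\mu\nu}&=(1-\eta X)g_{\mu\nu}-\eta\phi_\mu\phi_\nu-\tfrac\sigma2\phi_{\mu\nu}.
\end{aligned}\tag{27}
$$

Here $Z$ and $W$ are read off from (25). The four independent components of $C$ on our backgrounds are fixed by the four odd-parity coefficients in Eq. (15) of [15]. The fluid adds only its usual characteristics [10].

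We use the static orthonormal frame, with indices $0,1,2,3$ for $t,r,\theta,\varphi$. The factor $\Xi$ restricts each bracket to the hyperplane orthogonal to $\xi$. For unit spatial $\xi$, define a $3\times3$ matrix $V$ by $[\Xi\,\delta g\,W]=2\,{\rm tr}(\delta g\,V)$, and let $C_\perp$ be the restriction of $C$. With $x=C_\perp^{-1}\delta g$,

$$\mathcal B=-\tfrac12\det C_\perp\,\big\{({\rm tr}\,x)^2-{\rm tr}\,x^2\big\}-4\,\delta\phi\,{\rm tr}(xVC_\perp)+Z\,\delta\phi^2 .$$

Eliminating $x$ leaves $Z_*\,\delta\phi^2$, where

$$Z_*=Z+4\,\frac{({\rm tr}\,VC_\perp)^2-2\,{\rm tr}\big((VC_\perp)^2\big)}{\det C_\perp}. \tag{28}$$

The same elimination defines $Z_*$ for general $\xi$. The characteristic polynomial is the product of $C^{-1}(\xi,\xi)$ and the quartic $Q=C^{-1}(\xi,\xi)Z_*$ [18].

The ghost and gradient conditions require the same signs as in GR with a canonical scalar:

$$C^0{}_0,\ C^1{}_1,\ C^2{}_2>0,\qquad Z_*(e^0)<0,\qquad Z_*(\xi)>0\ \text{ for all spatial }\xi\ne0. \tag{29}$$

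### B. Theories with a kinetic term

For $\beta\ne0$, Eqs. (10) and (20) give $\chi,\,r\chi'=O(r^{-6})$. Hence $Z_*\to2\beta\,\xi_\mu\xi^\mu$ at infinity, and (29) requires $\beta>0$.

Conversely, let $\beta>0$ and $\gamma\ne0$. On the stars of Sec. III E, the bounds of Lemma 2 show that the curvature, $v$ and $\Phi$ tend to zero uniformly as $h_c\to0$. Thus $C\to g$, $W\to0$ and $Z\to2\beta\,\xi_\mu\xi^\mu$ uniformly. Conditions (29) therefore hold everywhere at low central pressure, for arbitrary $\alpha$ and $\eta$.

They also hold for the relativistic stars of Sec. III D when $\gamma$ and $\eta$ are small, because (20) gives $\chi,\,r\chi'=O(\gamma)$.

### C. Theories without a kinetic term

Let $\beta=0$ and consider any hairy star. Its scalar falls off as $\chi\propto r^{-s}$ in one of four ways:

| Conditions | Far field | $s$ |
|---|---|---|
| $\eta=0$ | $\chi^2\simeq(\lambda-q^2)k/2$ | $3/2$ |
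| $\eta\ne0$, $q\ne0$ | $\chi^2\simeq q^2k$ | $3/2$ |
| $\eta\ne0$, $q=0$, $\gamma\ne0$ | $\chi^3\simeq\gamma fk/(2\eta^2)$ | $2$ |
| $\eta\ne0$, $q=\gamma=0$, $\alpha\neq0$ | $\chi\simeq-\alpha f/\eta^2$ | $3$ |

The first row follows from (13). That equation also forces $q^2<\lambda$, since $w^2>q^2$ at large $r$ when $q\neq0$. The second row follows from (11). For $q=0$, Eq. (6) gives

$$G_r=\frac{2bf\sigma\chi-2\eta\chi^2}{2+\eta v^2}, \tag{30}$$

and (11) gives $v\to0$. Equation (5) becomes

$$2\eta^2\chi^3(1+o(1))+2f\chi^2(\alpha-\eta\gamma+o(1))=\gamma fk(1+o(1)),$$

where the middle term is absent if $\alpha=\gamma=0$. This yields the last two rows. The only other possibility is $\gamma=0$ with $\chi=0$ at all large $r$, which Lemma 1 excludes.

In every row, $r^s\chi$ tends to a simple nonzero root of an equation that is smooth in $r^{-1/2}$, $r^3k$, $r^3f$ and $w$. Implicit differentiation and (10) give $r\chi'/\chi\to-s$. Consequently,

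$$\Phi=\chi\,{\rm diag}(0,\,1-s,\,1,\,1)+o(\chi). \tag{31}$$

The sectional curvatures obey $K_{01}\simeq K_{23}=k$ and $K_{02}\simeq K_{12}\simeq-k/2$.

*First row.* Here $C\to g$ and $W=O(r^{-3})$, so $Z_*=Z+O(r^{-6})$. With $\xi_\perp^2=\xi_2^2+\xi_3^2$,

$$\frac{Z_*}{\alpha k\chi}\to-3\xi_0^2+2\xi_1^2-\tfrac52\xi_\perp^2. \tag{32}$$

The squared radial and angular speeds tend to $2/3$ and $-5/6$, so (29) fails.

No other choice of time helps. Suppose that $Q$ were hyperbolic along a sequence $r\to\infty$, with respect to covectors normalized to converge to some $e\ne0$. By Hurwitz's theorem, the limiting quartic has only real roots on every line parallel to $e$ on which it is not identically zero. This quartic is the product of $\xi_\mu\xi^\mu$ and the Lorentzian form (32). Hence $e$ lies in both closed cones:

$$e_0^2\ge e_1^2+e_\perp^2,\qquad 2e_1^2\ge3e_0^2+\tfrac52e_\perp^2 .$$

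These inequalities force $e=0$. The equations are therefore not hyperbolic at any sufficiently large radius.

*Remaining rows.* Take the angular covector $\xi=e^2$. Since $W=\eta\Phi g+o(\chi)$,

$$V=\tfrac12\eta\chi\,{\rm diag}(2-s,\,1,\,1-s)+o(\chi),\qquad C_\perp\to{\rm diag}(c_+,c_-,c_-),$$

where $c_\pm=1\pm\eta q^2/2$.

In the second row $Z=o(\chi^2)$, and (28) gives

$$Z_*\det C_\perp\simeq-\tfrac14\eta^2\chi^2\big[(c_+-c_-)^2+8c_-^2\big]<0. \tag{33}$$

The conditions on $C$ in (29) imply $\det C_\perp>0$, so (29) cannot hold.

In the last two rows $c_\pm=1$. Equation (30) gives $G_r\simeq-\eta\chi^2$ and $rG_r'\simeq-2sG_r$. We also have $G_{00}=o(r\chi^2)$. This follows from (10) when $s=2$. When $s=3$ it follows from (7), which gives $G_{00}=O(\chi^2)$. The Bianchi identity then yields

$$G_{22}=G_r+\frac r2G_r'+\frac{r^2f}{2B}(G_{00}+G_r)\simeq(s-1)\eta\chi^2 .$$

Equations (27) and (28) now give

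$$Z_*=6(1-s)\eta^2\chi^2-(s+1)\alpha k\chi+o(\chi^2). \tag{34}$$

The leading value is $-6\eta^2\chi^2$ in the third row and $-4\eta^2\chi^2$ in the fourth. Conditions (29) fail in both, which completes the proof of (C).

This argument uses only the far field, so it applies to the black holes (23) as well.

## V. Conclusions

We have classified the shift-symmetric Fab Four theories that admit static, spherical, asymptotically flat stars with scalar hair. The Paul term does not forbid such stars. It needs to be accompanied by John, by Ringo with the appropriate sign, or by Ringo and a kinetic term.

The Paul configurations examined in [7] all lie on the negative side of our results: they have either Paul alone, or $\beta\ne0$ together with $\gamma=0$ or $q\ne0$. Our analysis therefore explains the failures reported there, while disproving the general conclusion drawn from them.

Stability is more restrictive than existence. Every hairy star of the pure Fab Four violates the ghost and gradient conditions at large distance. With a positive kinetic term and a Gauss–Bonnet coupling, stars obeying these conditions exist for every value of the Paul coupling.

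Our stability results have two limits. Conditions (29) concern short wavelengths and do not establish mode stability. They also refer to the rest frame of the star, and their failure need not imply ill-posedness in every frame [19]. We proved that stronger statement only for $\eta=0$. It would be interesting to extend the classification to cosmological boundary conditions, where the background curvature can supply the missing kinetic term.

## Appendix A: The reduced Lagrangian

Let $a=\dot N/N=rf/b$. The sectional curvatures $K_{ij}=R^{ij}{}_{ij}$ are

$$K_{01}=-\ddot N/N,\qquad K_{02}=K_{03}=-f,\qquad K_{12}=K_{13}=-\dot b/r,\qquad K_{23}=k .$$

The double dual has $P^{ij}{}_{ij}=-K_{mn}$, where $mn$ is the pair complementary to $ij$. The nonzero scalar derivatives are

$$\phi_0=w,\quad\phi_1=v,\quad\phi^0{}_0=av,\quad\phi_{01}=-aw,\quad\phi^1{}_1=\dot v,\quad\phi^2{}_2=\phi^3{}_3=b\chi .$$

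Writing $\mathcal P=P^{\mu\nu\rho\kappa}\phi_\mu\phi_\rho\phi_{\nu\kappa}$, we find

$$
\begin{aligned}
r^2G^{\mu\nu}\phi_\mu\phi_\nu&=w^2(1-B-2r\dot b)+v^2(B-1+2rab),\\
r^2\mathcal P&=(1-B)(w^2\dot v-av^3+2aw^2v)-2w^2vb\dot b+2aBv^3,\\
Nr^2R_{\rm GB}&=-8\big[\dot N(1-B)\big]^{\boldsymbol\cdot}.
\end{aligned}
$$

Integrating by parts with $Nw^2=q^2/N$ gives

$$
\begin{aligned}
Nr^2R&\to2N(1+B)+4rb\dot N,\\
Nr^2G^{\mu\nu}\phi_\mu\phi_\nu&\to N\big[w^2(1+B)-v^2(1-B)\big]-4rb\dot NX,\\
Nr^2\mathcal P&\to\dot N\big[(3B-1)v^3+3(1-B)w^2v\big],\\
Nr^2\phi R_{\rm GB}&\to8\dot Nv(1-B).
\end{aligned}
$$

Adding the kinetic and fluid terms gives (4).

## Appendix B: Continuation of a seed

Each family in Sec. III, including the rescaled family of Sec. III E, has $\beta w=0$ and takes the form

$$F(r^2,h,\mathcal M,\mathbf y;\vartheta)=0,\qquad h'=-rf/B,\qquad(r^3\mathcal M)'=16\pi r^2\epsilon+r^4\mathcal R. \tag{B1}$$

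Here $\vartheta$ denotes the parameters. The function $F$ collects the three algebraic equations. It is $C^1$ because it contains $p$ but not $\epsilon$. The functions $\epsilon(h;\vartheta)$ and $\mathcal R(r^2,h,\mathbf y;\vartheta)$ are locally Lipschitz, uniformly in $\vartheta$. All these functions, and the first derivatives of $F$, are continuous in $\vartheta$.

In vacuum we set

$$\rho=r^{-1/2},\qquad(k,f,\mathcal M)=\rho^6(\hat k,\hat f,\hat{\mathcal M}),\qquad\chi=\rho^j\hat\chi,$$

with $j=3$ for $\beta=0$ and $j=12$ for $\beta\ne0$. We divide (6), (8) and (13) by $\rho^6$. We divide (5) by $\rho^9$ in case II and by $\rho^{12}$ in case III. The algebraic equations are then smooth at $\rho=0$. So are the differential equations,

$$\frac{dh}{d\rho}=\frac{2\rho\hat f}B,\qquad\frac{d\hat{\mathcal M}}{d\rho}=-\frac{2\rho}b\big(\hat k\,\rho^{-6}\mathcal U+\beta\rho^{12}\hat\chi^2\big), \tag{B2}$$

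because $\rho^{-6}\mathcal U$ is smooth. The rescaling of Sec. III E only inserts bounded constant factors. At infinity, the conditions defining a seed refer to these hatted equations at $\rho=0$.

**Lemma 2.** *Given a seed at $\vartheta_0$, there is a solution of (B1) on $[0,\infty]$ for every $\vartheta$ near $\vartheta_0$, with the same central value of $h$. In physical variables it is a star with $f>0$. As $\vartheta\to\vartheta_0$ it converges uniformly to the seed, and $r\mathbf y'$ stays uniformly bounded, with hatted variables understood near infinity. If the equations are Lipschitz in $\vartheta$, so is the solution.*

*Proof.* The graph of the seed over $[0,\infty]$ is compact. In a neighborhood of it, the implicit function theorem gives $\mathbf y$ as a $C^1$ function of $(r^2,h,\mathcal M)$. Near infinity it gives $\hat{\mathbf y}$ as a smooth function of $(\rho,h,\hat{\mathcal M})$.

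We treat the center by integral equations, as is done in GR [20]:

$$h=h_c-\int_0^r\frac{\zeta f}{B}\,d\zeta,\qquad\mathcal M=\frac1{r^3}\int_0^r\big(16\pi\zeta^2\epsilon+\zeta^4\mathcal R\big)\,d\zeta .$$

Let $K>0$ be a Lipschitz constant for $16\pi\epsilon$, and use the norm $\|\mathcal M\|_\infty+K\|h\|_\infty$ on $[0,r_0]$. The right sides define a map with Lipschitz constant $1/3+O(r_0^2)$. This map moves the constant pair $(h_c,16\pi\epsilon_c/3)$ by $O(r_0^2)$. For small $r_0$ it is a contraction of a small ball, uniformly in $\vartheta$.

Its fixed point has $h-h_c=O(r^2)$ and $\mathcal M-\mathcal M_c=O(r^2)$. Equation (B1) then gives $h',\mathcal M'=O(r)$. Hence $\mathbf y$ is $C^1$ up to the center.

Choose $r_1$ outside the seed's surface. On $[r_0,r_1]$ the system is a regular Lipschitz differential equation. By Gronwall's inequality, the solution reaches $r_1$ and stays close to the seed. In particular $f>0$ and $h(r_1)<0$, so $h$ has exactly one zero. The same argument applied to (B2) continues the solution from $\rho=r_1^{-1/2}$ to $\rho=0$.

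Each step preserves continuous or Lipschitz dependence on $\vartheta$. Differentiating $F=0$ bounds $r\mathbf y'$.

At $\rho=0$ the algebraic equations give $\hat k=2\hat f\equiv2M>0$. This follows from (5) in case II and from (6) otherwise. Set $N=e^{h(\infty)-h}$ and $q=w(\infty)$. Smoothness in $\rho$ gives $A,B=1-2M/r+O(r^{-3/2})$, with differentiable expansions. The solution is therefore a star. ∎
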